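\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Tu}{\mathrm{Tub}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[The total spine and the distance to the origin]{The Total Spine of a Plane Curve Singularity and the Distance to the Origin}
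\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S05, 14H50, 37B35}
\keywords{Plane curve singularities, Milnor fibration, spine, gradient trajectories}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic germ in two variables, not necessarily reduced. Portilla Cuadrado and Sigur{\dh}sson proved that, for a generic Hermitian metric, the trajectories of $-\nabla\log|f|$ which tend to the origin sweep out finitely many punctured disks, solid tori and solid Klein bottles, indexed by points of an embedded resolution. We give a short proof. The indexing points are those at which the gradient becomes radial. We show that a trajectory converges to one of them by comparing its norm with the norms of finitely many analytic arcs, and we obtain all the strata from a single local formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
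Thom asked whether a Milnor fiber degenerates to the singular fiber by collapsing a polyhedron of middle dimension. For isolated singularities such a polyhedron was constructed by L\^e, with full details in L\^e--Menegon \cite{LM}. A'Campo proposed a candidate which is defined in all fibers at once (see \cite[Chapter 1]{PS}): the set of points carried to the singularity by the vector field
\[
\xi=-\nabla\log|f|.
\]
The union $S$ of the origin and the trajectories of $\xi$ which tend to it, taken inside a Milnor tube, is the \emph{total spine}. For a plane curve $C=\{f=0\}$, possibly non-reduced, its structure was found by Portilla Cuadrado and Sigur{\dh}sson \cite[Theorem A]{PS}.

\begin{thmA}[Theorems \ref{thm:spine} and \ref{thm:polar}]\label{thm:A}
For a generic Hermitian metric on $\C^2$, there is a finite subset $\Sigma$ of the exceptional divisor of an embedded resolution of $C$ such that
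\[
S\setminus\{0\}=\bigsqcup_{p\in\Sigma}S(p),
\]
where $S(p)$ consists of the trajectories which converge to $p$ in the resolution. Each $S(p)$ is a punctured disk, an open solid torus or an open solid Klein bottle.
\end{thmA}

As is usual for stable manifolds, the strata are smooth injectively immersed manifolds. This is how the statement has to be read: Section~\ref{s:example} shows that they need not be embedded.

The proof in \cite{PS}, which is the only one we know of, takes up most of a memoir. It extends $\xi$ to the real oriented blow-up of the resolution, with separate treatments of the first divisor, the other divisors, and several types of corners. Combinatorics of the dual graph and a potential on each piece then bound the length of broken trajectories, which forces convergence. The strata over the later divisors come from center-stable manifold theory.

Our proof is organized around the function $\|z\|$. We let $\Sigma$ be the set of points of the exceptional divisor where the limit of the line $\C z$ is orthogonal to the limit of the tangent line to the fiber of $f$. There are three steps.
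\begin{enumerate}
\item An approximate Euler identity computes the rate at which $\|z\|$ decreases along a trajectory. Away from $\Sigma$ this rate is too slow for the trajectory to reach the origin.
\item Near each point of $\Sigma$, the motion along the fibers is, to leading order, the gradient flow of $\|z\|^2$. This gives the strata. It also shows that a trajectory which approaches $\Sigma$ and then leaves comes in with smaller norm than a certain analytic arc, and goes out with larger norm.
\item By the first step, it cannot catch up with this arc while it is away from $\Sigma$. There are finitely many arcs and they are ordered by norm, so it eventually stops leaving.
\end{enumerate}
Corners appear only in the first step, where they are treated together with the smooth points. We need no dual graph, real oriented blow-up, equisingularity theory, broken trajectories or center manifold theorem. The outside inputs are resolution by point blow-ups, the {\L}ojasiewicz inequality, Sard's theorem, and the contraction principle with parameters.

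Several ideas come from earlier work. Lemma~\ref{lem:euler} and Corollary~\ref{cor:accum} are variants of estimates of Kurdyka, Mostowski and Parusi\'nski \cite[Propositions 4.2, 6.1 and 6.2]{KMP}, who compare a function with powers of the distance. Comparing a trajectory with a curve of extremal points on the level sets is the talweg idea of D'Acunto and Kurdyka \cite{DK}. Proposition~\ref{prop:strata} uses Perron's method \cite{Pe}, together with the half-angle rotation by which \cite[Chapter 10]{PS} detects Klein bottles. Barriers which can be crossed in one direction only are a classical device; see \cite[Proposition 2.1]{KMP}. They also occur in Ding's recent preprint \cite{Di} on non-oscillation of analytic gradient trajectories. That much harder result would give the existence of a limit in the resolution (see \cite[Section 2]{KMP}), though not its location or the strata. We do not use it.

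\subsection{Future work}
The second result of \cite{PS}, their Theorem B, concerns a quotient of the Milnor fibration at radius zero, and a variant of that construction is applied to the monodromy in \cite{PS2}. Theorem B takes Theorem~\ref{thm:A} as an input, and we do not reprove it. It would be interesting to know whether it can be shortened in a similar way. In higher dimensions, the first thing to find would be a substitute for Lemma~\ref{lem:local}, since a fiber can then shrink at different rates in different directions.

\subsection{Organization of the paper}
Section~\ref{s:setting} fixes notation and defines generic metrics. The three steps above are carried out in Sections~\ref{s:distance}, \ref{s:local} and \ref{s:spine}, and they prove Theorem~\ref{thm:A}. In Section~\ref{s:polar} we deduce the detailed form of the theorem given in \cite[Chapter 11]{PS}, on the resolution and under the hypotheses used there. Section~\ref{s:example} contains an example.

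\section{General Setting}\label{s:setting}

Let $f\colon(\C^2,0)\to(\C,0)$ be a nonzero holomorphic germ and let $C=\{f=0\}$. By a \emph{metric} we mean a positive definite Hermitian form $\ip{\cdot}{\cdot}$ on $\C^2$, linear in the first argument.

\subsection{Trajectories}
The {\L}ojasiewicz gradient inequality (see \cite[(1.1)]{KMP}), applied to $|f|^2$, gives $c,\beta>0$ such that
\[
\|df_z\|\ge c|f(z)|^{1-\beta}\qquad\text{for }z\notin C,\ \|z\|\le2\epsilon,
\]
if $\epsilon$ is small. Put $K=1/(c\beta)$, take $\eta>0$ small enough that $K\eta^\beta<\epsilon$, and let
\[
\Tu=\{\|z\|\le\epsilon,\ |f(z)|<\eta\}.
\]

For $z\notin C$ let $T(z)=\ker df_z$, and let $N(z)$ be the vector orthogonal to $T(z)$ with $df(N)=f(z)$. In orthonormal coordinates,
\[
\xi=-\frac{(\bar f_x,\bar f_y)}{\bar f},\qquad N=\frac{f\cdot(\bar f_x,\bar f_y)}{\|df\|^2},
\]
so $\xi$ is a positive multiple of $-N$. We can therefore parametrize each trajectory so that
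\begin{equation}\label{eq:param}
z'(s)=-N(z(s)),\qquad f(z(s))=e^{-s+i\theta},
\end{equation}
with $\theta$ constant. Since $\|N\|\le c^{-1}e^{-\beta s}$, the length of the trajectory after time $s$ is at most $Ke^{-\beta s}$. So trajectories starting in $\Tu\setminus C$ exist for all later times and converge. Those which converge to the origin satisfy
\begin{equation}\label{eq:loj}
\|z(s)\|\le Ke^{-\beta s}.
\end{equation}
By the same bound, they can be continued backwards inside $\Tu$ until $|f|$ reaches $\eta$. The \emph{total spine} $S\subset\Tu$ is the union of these trajectories and the origin.

\subsection{The resolution}\label{ss:res}
Finitely many point blow-ups make a plane curve germ a normal crossings divisor, and finitely many remove the indeterminacy of a meromorphic function germ on a smooth surface (see \cite{BHPV,Wa}). So we can fix a composition $\pi\colon Y\to(\C^2,0)$ of point blow-ups, beginning with that of the origin, such that $\pi^{-1}(C)$ has normal crossings and $T=[f_y:-f_x]$ extends holomorphically to $Y$. This choice does not involve the metric.

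Let $D=\pi^{-1}(0)$, let $D_0$ be the component coming from the first blow-up, and let $D^\circ$ be the set of points of $D$ at which the reduced curve $\pi^{-1}(C)$ is smooth. We identify $Y\setminus D$ with its image, and we write $z$ for $\pi$, seen as a function with values in $\C^2$. The line $L(z)=\C z$ also extends, so we have two holomorphic maps
\[
L,T\colon Y\to\CP^1.
\]
The map $L$ is an isomorphism on $D_0$ and is constant on every other component of $D$. For $p\in D$, let $S(p)\subset S$ be the union of the trajectories which converge to $p$ in $Y$.

\subsection{Generic metrics}
Locally on $Y$, choose nowhere vanishing holomorphic maps $A,B$ to $\C^2$ which span $L,T$. The function
\[
\kappa=1-\frac{|\ip AB|^2}{\|A\|^2\|B\|^2}\colon Y\to[0,1]
\]
is continuous and does not depend on this choice. Set
\[
\Sigma=\{p\in D\mid L(p)\perp T(p)\}=D\cap\kappa^{-1}(1).
\]

\begin{definition}\label{def:generic}
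The metric is \emph{generic} if $\Sigma\subset D^\circ$ and, at each point of $\Sigma$, the restriction of $\ip AB$ to $D$ has invertible real differential.
\end{definition}

For a generic metric, $\Sigma$ is compact and discrete, hence finite.

\begin{lemma}\label{lem:generic}
The generic metrics form an open set whose complement has measure zero.
\end{lemma}

\begin{proof}
Let $v$ range over a coordinate disk in a component of $D$, let $H$ range over all metrics, and consider $(H,v)\mapsto H(A(v),B(v))\in\C$. At a zero, $A(v)$ and $B(v)$ are linearly independent, so the derivative with respect to $H$ is onto. Hence the zero set is a manifold. The regular values of its projection to the space of metrics are the $H$ for which all zeros in the disk are nondegenerate, and by Sard's theorem almost every $H$ is one. The same surjectivity shows that each of the finitely many points of $D\setminus D^\circ$ lies in $\Sigma$ only for a null set of metrics. Openness follows from the compactness of $D$.
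\end{proof}

\section{The Distance to the Origin}\label{s:distance}

If $f$ is homogeneous of degree $m$, then $df(z/m)=f$. In this section we use an approximate form of this identity, valid for every $f$, to measure how fast a trajectory approaches the origin.

\begin{lemma}\label{lem:euler}
Let $z(s)$ be a trajectory which converges to the origin, and put $\rho(s)=-\log\|z(s)\|$. Then, as $s\to\infty$,
\begin{equation}\label{eq:rate}
\rho'(s)=\frac{\rho(s)}{s}\,\kappa(z(s))+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $D$ is compact, it is enough to prove this along a sequence of times for which $z(s)$ tends to a point $q\in D$. In suitable coordinates centered at $q$,
\[
f=u^mv^{m'},\qquad z=u^nv^{n'}A(u,v),
\]
where $A$ is holomorphic and nowhere zero, $m,n>0$, $m',n'\ge0$, and $n'=0$ if $m'=0$. Put $a=\log|u|/\log|f|$. Put $b=\log|v|/\log|f|$ if $m'>0$, and $b=0$ otherwise. Then
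\[
ma+m'b=1,\qquad 0\le a,b\le1,\qquad na+n'b=\frac{\log\|z\|-\log\|A\|}{\log|f|}=\frac\rho s+o(1).
\]
Therefore the vector $X=a\,uz_u+b\,vz_v$ satisfies $df(X)=f$ and
\[
X=(na+n'b)z+u^nv^{n'}(a\,uA_u+b\,vA_v)=\frac\rho s\,z+o(\|z\|).
\]
As $df(X)=df(N)$, the vector $N$ is the orthogonal projection of $X$ to $T^\perp$. The projection $z^\perp$ of $z$ to $T^\perp$ satisfies $\ip{z^\perp}{z}=\kappa\|z\|^2$. By \eqref{eq:param} we get
\[
\rho'=\frac{\Re\ip Nz}{\|z\|^2}=\frac\rho s\,\kappa+o(1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:accum}
Every trajectory which converges to the origin has an accumulation point in $\Sigma$.
\end{cor}

\begin{proof}
Otherwise there is $c>0$ with $\kappa(z(s))\le1-2c$ for large $s$. By \eqref{eq:loj} we have $\liminf\rho/s\ge\beta>0$, so \eqref{eq:rate} gives $\rho'\le(1-c)\rho/s$ for large $s$. Then $\rho=O(s^{1-c})$, which contradicts $\liminf\rho/s>0$.
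\end{proof}

\section{The Vector Field Near a Point of $\Sigma$}\label{s:local}

In this section the metric is generic and $p\in\Sigma$ is fixed. We write down the vector field near $p$, describe the trajectories which pass by $p$, and then parametrize those which converge to it.

\subsection{The local equation}\label{ss:local}
Since $p\in D^\circ$, there are coordinates $u,v$ on a bidisk centered at $p$ in which $f=u^m$. For $u\ne0$, the vectors $z$ and $z_v$ are nonzero and span $L$ and $T$. As $L$ and $T$ are holomorphic, we can write
\begin{equation}\label{eq:AB}
f=u^m,\qquad z=u^nA,\qquad z_v=u^{n+k}B,
\end{equation}
where $A,B$ are holomorphic, nowhere zero, and span $L,T$. Thus $A_v=u^kB$ and $k\ge0$. If $k>0$, then $A(0,v)$ is constant. If $k=0$, then $A_v(p)=B(p)$ is orthogonal to $A(p)$, so $L$ is not constant along $D$. Hence $k=0$ if and only if $p\in D_0$.

Write $u=re^{i\alpha}$, and set
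\[
F(r,\alpha,v)=e^{-ik\alpha}\frac{\ip{nA+uA_u}{B}}{\|B\|^2},\qquad
\Phi(r,\alpha,v)=\frac{\|z(u,v)\|^2-\|z(u,0)\|^2}{r^{2n+k}}.
\]

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item The trajectories of $\xi$ near $p$ are, up to an increasing change of time, the solutions with $r>0$ of
\begin{equation}\label{eq:system}
\dot r=-r^{k+1},\qquad\dot\alpha=0,\qquad\dot v=F(r,\alpha,v).
\end{equation}
\item The functions $F$ and $\Phi$ are real analytic up to $r=0$. At $r=0$ we have $F=\frac{n}{2\|B\|^2}\nabla_v\Phi$, where $\nabla_v$ is the Euclidean gradient in the $v$-plane.
\item We have $F(0,\alpha,v)=\mu v+\lambda e^{-ik\alpha}\bar v+O(|v|^2)$, where $\mu=n$ if $k=0$, $\mu=0$ if $k>0$, and $\lambda\in\C$ satisfies $|\lambda|\ne\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:param}, $\alpha$ is constant and $r$ decreases along a trajectory, so we can choose the time so that $\dot r=-r^{k+1}$. The velocity $-r^kuz_u+\dot vz_v$ is orthogonal to $z_v$. Hence $\dot v=r^k\ip{uz_u}{z_v}/\|z_v\|^2$, which equals $F$ by \eqref{eq:AB}. This proves (1).

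For (2), write $A(u,v)=A(u,0)+u^kI$ with $I=\int_0^vB(u,v')\,dv'$. Then
\[
\Phi=2\Re\ip{e^{ik\alpha}I}{A(u,0)}+r^k\|I\|^2,\qquad
\nabla_v\Phi=2\partial_{\bar v}\Phi=2e^{-ik\alpha}\ip AB.
\]

For (3), note that $F(0,\alpha,v)=ne^{-ik\alpha}\ip AB/\|B\|^2$, that $\ip AB$ vanishes at $p$, and that $\partial_v\ip AB=u^k\|B\|^2$. The linear part has determinant $\mu^2-|\lambda|^2$, which is nonzero because the metric is generic.
\end{proof}

The real linear map $\Lambda w=\mu w+\lambda\bar w$ is symmetric, with eigenvalues $\mu\pm|\lambda|$. We call $p$ a \emph{repeller} if $|\lambda|<\mu$ and a \emph{saddle} if $|\lambda|>\mu$. Repellers occur only on $D_0$.

\subsection{Entering and leaving}
The sign of $\Phi$ tells us whether $z(u,v)$ is farther from the origin than the point $z(u,0)$ of the same fiber.

\begin{lemma}\label{lem:inout}
Fix $\alpha$. For each small $\delta>0$ there are $\delta'\in(0,\delta/2)$ and $r_0>0$ such that the following holds for every segment of a trajectory in $\{\arg u=\alpha,\ 0<r<r_0,\ |v|\le\delta\}$.
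\begin{enumerate}
\item If it goes from $\{|v|\le\delta'\}$ to $\{|v|=\delta\}$, then $\Phi>0$ at its final point.
\item If it goes from $\{|v|=\delta\}$ to $\{|v|\le\delta'\}$, then $\Phi<0$ at its initial point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(v)=\Phi(0,\alpha,v)$. By Lemma~\ref{lem:local}, if $\delta$ is small, then $0$ is the only critical point of $\psi$ in $|v|\le\delta$. Let $2c>0$ be the minimum of $|\nabla\psi|$ on $\delta/2\le|v|\le\delta$. As $\psi(0)=0$, there is $\delta'<\delta/2$ such that $|\psi|<c\delta/4$ on $|v|\le\delta'$. By Lemma~\ref{lem:local}(2) and continuity, for small $r$ we have $|\Phi-\psi|<c\delta/4$ on $|v|\le\delta$, and
\[
d\psi(F)>0\ \text{ on }\delta'\le|v|\le\delta,\qquad
d\psi(F)\ge c|F|\ \text{ on }\delta/2\le|v|\le\delta.
\]
Shorten the segment, keeping its endpoint on $|v|=\delta$, so that it lies in the annulus $\delta'\le|v|\le\delta$ and joins the two boundary circles. Then $\psi$ increases along it by at least $c\delta/2$. So at that endpoint $\psi>c\delta/4$ in case (1), and $\psi<-c\delta/4$ in case (2). In both cases $\Phi$ has the same sign as $\psi$.
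\end{proof}

\subsection{The stratum of $p$}
Let $E\subset\C$ be the negative eigenspace of $\Lambda$. It is zero for a repeller and a real line for a saddle. Define
\[
M=(\R\times E)\big/\bigl((\alpha,a)\sim(\alpha+2\pi,(-1)^ka)\bigr).
\]

\begin{prop}\label{prop:strata}
The set $S(p)$ is the image of a smooth injective immersion $M\times(0,\eta)\to\Tu$.
\end{prop}

\begin{proof}
Let $\alpha$ range over $\R$ and put $w=e^{ik\alpha/2}v$. By Lemma~\ref{lem:local}(3), the last equation of \eqref{eq:system} becomes $\dot w=\Lambda w+R(r,\alpha,w)$, where $R$ is smooth, $4\pi$-periodic in $\alpha$, and $R(0,\alpha,w)=O(|w|^2)$.

Let $\X$ be the Banach space of continuous functions $[0,\infty)\to\C$ which tend to $0$, with the supremum norm. Let $\Pi^\pm$ be the projections to the positive and negative spectral subspaces of $\Lambda$. The formula
\[
(Gg)(t)=\int_0^te^{(t-t')\Lambda}\Pi^-g(t')\,dt'-\int_t^\infty e^{(t-t')\Lambda}\Pi^+g(t')\,dt'
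\]
defines a bounded operator on $\X$. For $g\in\X$ and $a\in E$, the only solution in $\X$ of $\dot w=\Lambda w+g$ with $\Pi^-w(0)=a$ is $e^{t\Lambda}a+Gg$.

Put $\tilde R=\chi(|w|/\delta)R$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. At $r=0$ we have $\|D_w\tilde R\|=O(\delta)$. Choosing first $\delta$ and then $r_1$ small, we get $\|G\|\cdot\|D_w\tilde R\|\le1/2$ for $r\le r_1$. Let $r(t)$ solve $\dot r=-r^{k+1}$ with $r(0)=r_1$, so that $r(t)\to0$, and consider
\begin{equation}\label{eq:cut}
\dot w=\Lambda w+\tilde R(r(t),\alpha,w),\qquad t\ge0.
\end{equation}
The map $w\mapsto e^{t\Lambda}a+G\tilde R(r(\cdot),\alpha,w(\cdot))$ sends $\X$ to itself, because $\tilde R(0,\alpha,0)=0$, and it contracts by a factor $1/2$. It is smooth in $(\alpha,a,w)$, because every derivative of $\tilde R$ is bounded. Hence \eqref{eq:cut} has exactly one solution $w_{\alpha,a}\in\X$ with $\Pi^-w_{\alpha,a}(0)=a$, and the map $(\alpha,a)\mapsto w_{\alpha,a}\in\X$ is smooth.

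For large $t$ we have $|w_{\alpha,a}|<\delta$, so the tail of $w_{\alpha,a}$ is the tail of a trajectory of $\xi$ which converges to $p$. Conversely, the tail of such a trajectory solves \eqref{eq:cut}. It extends uniquely back to $t=0$, since \eqref{eq:cut} is globally Lipschitz, and so it is the tail of some $w_{\alpha,a}$. The only choice made is that of $\alpha$ in its class modulo $2\pi$, and adding $2\pi$ to $\alpha$ multiplies $w$ by $(-1)^k$. Thus $M$ is in bijection with the set of trajectories in $S(p)$. Parametrizing each of them by $|f|$, we get a bijection $M\times(0,\eta)\to S(p)$.

Finally, near a given pair $(\alpha,a)$, continuity in $\X$ gives a single $t_0$ such that $|w_{\alpha,a}(t)|<\delta$ for $t\ge t_0$. The map $(\alpha,a)\mapsto(\alpha,w_{\alpha,a}(t))$ is an immersion for $t=0$, as $\Pi^-w_{\alpha,a}(0)=a$. Applying the flow of \eqref{eq:cut}, we see that it is one for $t=t_0$. So our bijection is locally a smooth immersion into the hypersurface $|f|=r(t_0)^m$, followed by the flow of $N$, which is transverse to this hypersurface. Hence it is a smooth immersion.
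\end{proof}

\section{The Total Spine}\label{s:spine}

It remains to see that the sets $S(p)$, $p\in\Sigma$, cover $S\setminus\{0\}$. The metric is still generic.

\begin{prop}\label{prop:conv}
Every trajectory which converges to the origin converges in $Y$ to a point of $\Sigma$.
\end{prop}

\begin{proof}
Let $z(s)$ be the trajectory, with $\theta$ as in \eqref{eq:param}, and let $\rho=-\log\|z\|$. Fix disjoint charts as in Section~\ref{ss:local} around the points of $\Sigma$. A \emph{sheet} is a pair $j=(p,\alpha)$ with $p\in\Sigma$ and $\alpha\in\R/2\pi\Z$ such that $m\alpha=\theta$, where $m$ is the exponent at $p$. There are finitely many sheets. Whenever $z(s)$ lies in the chart at $p$, we have $u=e^{-s/m+i\alpha}$ for one of the sheets $(p,\alpha)$. For each sheet define, in that chart,
\[
Q_j(\delta)=\{\arg u=\alpha,\ |v|\le\delta\},\qquad
z_j(s)=z(e^{-s/m+i\alpha},0),\qquad \rho_j=-\log\|z_j\|.
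\]
For large $s$, the trajectory can enter or leave $Q_j(\delta)$ only through its side $|v|=\delta$.

By \eqref{eq:AB}, both $\rho_j'$ and $\rho_j/s$ tend to $\nu_j=n/m>0$. For any two sheets, $\|z_j\|^2-\|z_l\|^2$ is a convergent power series in a root of $e^{-s}$. So it has constant sign, possibly zero, for large $s$.

Call a sheet $l$ \emph{recurrent} if, for every $\delta>0$, the trajectory meets $Q_l(\delta)$ at arbitrarily large times. Recurrent sheets exist by Corollary~\ref{cor:accum}. Choose one, $j=(p,\alpha)$, such that
\begin{equation}\label{eq:extreme}
\rho_j(s)\le\rho_l(s)\quad\text{for all recurrent $l$ and all large $s$.}
\end{equation}
We claim that the trajectory converges to $p$.

Suppose not. Then we can fix a small $\delta$ such that the trajectory lies outside $Q_j(\delta)$ at arbitrarily large times, and eventually avoids $Q_l(\delta)$ for every sheet $l$ which is not recurrent. Take $\delta'$ so that Lemma~\ref{lem:inout} holds for all sheets, and let $Q=\bigcup_lQ_l(\delta')$. The points $z(s)\notin Q$ do not accumulate on $\Sigma$, so there is $c>0$ such that $\kappa(z(s))\le1-c$ whenever $s$ is large and $z(s)\notin Q$. If moreover $\rho(s)=\rho_j(s)$, then \eqref{eq:rate} gives $\rho'(s)\le(1-c)\nu_j+o(1)$. Thus, for large $s$,
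\begin{equation}\label{eq:oneway}
z(s)\notin Q\ \text{ and }\ \rho(s)=\rho_j(s)\quad\Longrightarrow\quad\rho'(s)<\rho_j'(s).
\end{equation}

Start at a large time at which the trajectory lies in $Q_j(\delta')$, and let $s_1$ be the first later time at which it reaches the side of $Q_j(\delta)$. Since $j$ is recurrent, there is a first time $s_3>s_1$ at which it lies in $Q$, say in $Q_l(\delta')$. The sheet $l$ is recurrent by the choice of $\delta$. Let $s_2\in[s_1,s_3)$ be the last time before $s_3$ at which the trajectory lies on the side of $Q_l(\delta)$. Lemma~\ref{lem:inout} and \eqref{eq:extreme} give
\[
\rho(s_1)<\rho_j(s_1),\qquad\rho(s_2)>\rho_l(s_2)\ge\rho_j(s_2).
\]
So $\rho-\rho_j$ has a first zero in $(s_1,s_2)$, and its derivative there is nonnegative. The trajectory avoids $Q$ on $[s_1,s_2]$, so this contradicts \eqref{eq:oneway}.
\end{proof}

\begin{thm}\label{thm:spine}
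For a generic metric, $\Sigma$ is finite and $S=\{0\}\sqcup\bigsqcup_{p\in\Sigma}S(p)$. The stratum $S(p)$ is
\begin{enumerate}
\item an open punctured disk, if $p\in D_0$ is a repeller;
\item an open solid torus, if $p\in D_0$ is a saddle;
\item an open solid torus for $k$ even and an open solid Klein bottle for $k$ odd, if $p\notin D_0$. Here $k$ is the integer in \eqref{eq:AB}.
\end{enumerate}
\end{thm}

\begin{proof}
The partition is Proposition~\ref{prop:conv}. In Proposition~\ref{prop:strata}, the manifold $M$ is a circle for a repeller. For a saddle it is an open annulus if $k$ is even and an open M\"obius band if $k$ is odd. Points of $D_0$ have $k=0$, and all other points of $\Sigma$ are saddles.
\end{proof}

Together with Lemma~\ref{lem:generic}, this proves Theorem~\ref{thm:A}.

\section{Polar Curves and Polar Weights}\label{s:polar}

In \cite{PS} the strata are indexed by means of polar curves, on a resolution to which $T$ need not extend. In this section we translate Theorem~\ref{thm:spine} into those terms.

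Let $Y'\to(\C^2,0)$ be an embedded resolution of $C$ which consists of the blow-up of the origin, followed by blow-ups at points lying over tangents of $C$. Let $f_0$ be the initial form of $f$, of degree $m_0$. For each tangent $\ell$, take orthonormal coordinates $x,y$ with $\ell=\{y=0\}$, and let $P_\ell$ be the divisor of $f_y$ with the branches of $C$ removed. We assume the following.
\begin{itemize}
\item[(M)] The function $\phi=\log(\|z\|^{m_0}/|f_0(z)|)$ is Morse on the complement of the tangents in $D_0=\CP^1$.
\item[(P)] For each tangent $\ell$, we have $\ord f_y\le\ord f_x$ along every exceptional component. The strict transform of $P_\ell$ is reduced and smooth, and meets the exceptional divisor transversely, at smooth points of the reduced total transform of $C$.
\end{itemize}
This includes the setting of \cite{PS}: (M) is the condition imposed in Chapter 7 there, and (P) is part of the definition of the resolution $\pi_{\mathrm{pol}}$ and of $P$-generic metrics in Chapter 5.

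Let $\Sigma'\subset Y'$ consist of the critical points of $\phi$ and the \emph{polar points}, that is, the points over a tangent $\ell$ where the strict transform of $P_\ell$ meets the exceptional divisor. The \emph{polar weight} \cite[Chapter 6]{PS} of an exceptional component over $\ell$ is
\[
\varpi=\ord(dx\wedge dy)+1-\ord x-\ord f+\ord f_y,
\]
with all orders taken along that component.

\begin{thm}\label{thm:polar}
Assume \textup{(M)} and \textup{(P)}. Then $S=\{0\}\sqcup\bigsqcup_{p\in\Sigma'}S(p)$, where limits are now taken in $Y'$. A critical point of $\phi$ is either a minimum, and then $S(p)$ is an open punctured disk, or a saddle, and then $S(p)$ is an open solid torus. For a polar point on a component of polar weight $\varpi$, the stratum $S(p)$ is an open solid torus if $\varpi$ is even and an open solid Klein bottle if $\varpi$ is odd.
\end{thm}

\begin{proof}
We construct $Y\to Y'$, with $Y$ as in Section~\ref{ss:res}, so that the metric is generic and $\Sigma$ maps bijectively to $\Sigma'$.

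Near a point of $D_0$ which is not a tangent, take coordinates with $f=u^{m_0}$ and $z=uA$. Then $B=A_v$ does not vanish, so $T$ is holomorphic there. On $D_0$ we have $f_0(A)=1$, hence $\phi=m_0\log\|A\|$ and $\nabla_v\phi=m_0\ip AB/\|A\|^2$. So the zeros of $\ip AB$ on $D_0$ are the critical points of $\phi$, and they are nondegenerate by (M). At $r=0$ the field $F$ is a positive multiple of $\nabla_v\phi$, so repellers and saddles are the minima and saddles of $\phi$.

Near a point over a tangent $\ell$, write $f_y=hg_1$ and $f_x=hg_2$ with $g_1,g_2$ coprime. By (P), $g_1$ does not vanish along an exceptional component. Nor does it vanish along a branch of $C$ tangent to $\ell$: if $f$ has order $m'$ along the branch, then $f_y$ has order $m'-1$ and $f_x$ has order at least $m'-1$. Also, $h$ has no zeros off the total transform of $C$, as $df\ne0$ there. Thus $g_1$ is an equation for the strict transform of $P_\ell$. At points over $\ell$ which are not polar, $T$ is therefore holomorphic and different from $\ell^\perp$.

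At a polar point $p$, take coordinates $u_1$ and $v_1=g_1$ in which the exceptional divisor is $\{u_1=0\}$. Then $g_2=v_1g_3+u_1^d\cdot(\text{unit})$ for some $d\ge0$, so
\[
f_x/f_y=g_3+(\text{unit})\cdot u_1^d/v_1.
\]
Blow up $d$ times, each time at the point where the strict transform of $\{v_1=0\}$ meets the exceptional divisor. Then $f_x/f_y$ becomes a holomorphic map to $\CP^1$, whose only pole is a simple one along this strict transform. Let $\hat p$ be the point where the latter meets the exceptional divisor. It is the only point over $p$ at which $T=\ell^\perp$. Along the exceptional divisor near $\hat p$, the lines $L$ and $T$ are spanned by $(1,0)$ and $(-f_y/f_x,1)$, whose inner product has a nondegenerate zero at $\hat p$.

Doing this at all polar points gives $Y$. Since $\Sigma\to\Sigma'$ is bijective, Theorem~\ref{thm:spine} gives the partition, with $S(p)=S(\hat p)$ for polar points $p$.

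It remains to compare $\varpi$ with the integer $k$ at $\hat p$. Use \eqref{eq:AB} at $\hat p$, where $A$ spans $\ell$ and $B$ spans $\ell^\perp$. Then $\ord x=n$ and $\ord f=m$. From $\det(z_u,z_v)=u^{2n+k-1}\det(nA+uA_u,B)$ we get $\ord(dx\wedge dy)=2n+k-1$. The function $f_y/f_x$ is holomorphic and vanishes at $\hat p$, but not along the divisor. So $mu^m=df(uz_u)=u^nf_x\cdot(\text{unit})$, and $\ord f_y=\ord f_x=m-n$. Hence the component through $\hat p$ has polar weight $k$. Each of the $d$ blow-ups preserves $\ord x$ and $\ord f$, and raises $\ord f_y$ and $\ord(dx\wedge dy)$ by one. Therefore $k=\varpi+2d$.
\end{proof}

\section{Example}\label{s:example}

We take the germ $f=y^3+x^4+x^3y$ of \cite[Chapter 13]{PS}, with the standard metric, and show that one of its strata is not embedded.

\subsection*{The strata}
The function $\phi=\frac32\log(1+|x/y|^2)$ has one critical point, a nondegenerate minimum. The minimal resolution is toric, with weights $(a,b)=(1,1),(3,4),(2,3),(1,2)$. Along each component, $\ord f_y=\min(2b,3a)\le3a=\ord f_x$. The polar curve $3y^2+x^3=0$ is irreducible, and in the chart $(x,y)=(u_1^2v_1,u_1^3v_1^2)$ we have
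\[
f=u_1^8v_1^4(1+u_1v_1+u_1v_1^2),\qquad\frac{f_y}{f_x}=\frac{3v_1+1}{4+3u_1v_1}.
\]
So (M) and (P) hold, and there is one polar point $p=(0,-1/3)$, with $d=0$ and $k=\varpi=1$. Hence $S\setminus\{0\}$ is the union of a punctured disk and the solid Klein bottle $S(p)$.

\subsection*{The stratum $S(p)$ is not embedded}
Choose the coordinates of \eqref{eq:AB} compatibly with complex conjugation. Then $\lambda$ is real, and conjugation preserves the sheets $\alpha=0$ and $\alpha=\pi$. On them, the linear part of $F$ is $\lambda\bar v$ and $-\lambda\bar v$ respectively. By the uniqueness in the proof of Proposition~\ref{prop:strata}, the trajectory with $a=0$ on either sheet lies in $\R^2$. Let $\gamma$ be the one on the sheet where the real $v$-axis is the positive eigenspace, and let $\gamma'$ be the other. A real solution on the sheet of $\gamma$ has $a=0$, so $\gamma$ is the only real trajectory which converges to $p$ on that sheet.

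Near the origin, $f$ and $y/|x|^{3/2}$ are coordinates on the horn $\{x<0,\ |y|\le|x|^{3/2}\}\subset\R^2$. Along $\gamma$ and $\gamma'$, the second coordinate tends to the two values $\pm1/\sqrt3$. The real trajectories which start between $\gamma$ and $\gamma'$ stay between them, so they converge to the origin, tangent to the $x$-axis. By Theorem~\ref{thm:polar} they converge to $p$. Being real and different from $\gamma$, they do so on the sheet of $\gamma'$.

These trajectories accumulate on $\gamma$, while their parameter $\alpha$ differs from that of $\gamma$ by $\pi$. So the continuous bijection $M\times(0,\eta)\to S(p)$ is not a homeomorphism for the topology induced from $\C^2$. By invariance of domain, $S(p)$ is not even a $3$-manifold in that topology.

\end{document}
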